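\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Right amenable semigroups of formal power series]{Right amenable semigroups of formal power series in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic exponent $p$, and $A\in z^2k[[z]]$ a series whose order is not a power of $p$. We show that $A$ lies in a largest right amenable semigroup of series under composition, and we describe this semigroup by means of a B\"ottcher function with fractional exponents. We also show that a semigroup containing $A$ is right amenable if and only if it is right reversible. These statements extend and sharpen a theorem of Pakovich in characteristic zero, and they fail without the condition on the order. As an application, we prove a Tits alternative for polynomials whose degrees may be divisible by the characteristic.
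\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $p$ be its characteristic exponent: $p=\operatorname{char}k$ if this number is positive, and $p=1$ otherwise. Under composition, the series of order one in $k[[z]]$ form a group $k_1[[z]]$, and the non-zero series of order at least two form a semigroup $\Gamma$. We write $a_F$ for the lowest coefficient of a series $F$, and $\Z$ for the subsemigroup of $\Gamma$ formed by the monomials $az^n$. Conjugacy always means conjugacy by an element of $k_1[[z]]$.

A semigroup $S$ is {\it right amenable} if there is a finitely additive probability measure $\mu$ on the subsets of $S$ with $\mu(\{s\mid sa\in T\})=\mu(T)$ for all $a\in S$ and $T\subseteq S$. It is {\it right reversible} if $Sa\cap Sb\neq\emptyset$ for all $a,b\in S$. The first property implies the second (\cite{pat}, Proposition 1.23).

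For $k$ of characteristic zero, Pakovich proved that a right amenable, or merely right reversible, subsemigroup of $\Gamma$ is conjugate to a subsemigroup of $\Z$ (\cite{fe}, Theorems 1.5 and 7.2). For finitely generated subsemigroups, he also gave necessary and sufficient conditions (\cite{amf}; see \cite{cdm} for related work over $\mathbb C$). Both results depend on conjugating a series to a monomial. When the characteristic divides the order, this is usually impossible, as the classification of Ruggiero \cite{rug} shows. In this paper, we remove the assumption on the characteristic, and we obtain a criterion for right amenability that does not require finite generation.

We need series with fractional exponents. Let $\OO$ be the ring of series $\sum b_\gamma z^\gamma$, where $b_\gamma\in k$ and $0\leq\gamma\in\mathbb Z[1/p]$, with finitely many terms below any given exponent. Let $\B$ be the set of its elements with lowest term $z$. Every positive $\gamma\in\mathbb Z[1/p]$ factors as
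$$\gamma=t(\gamma)q(\gamma),$$
where $t(\gamma)$ is an integer prime to $p$ and $q(\gamma)\in p^{\mathbb Z}$. We set $t_F=t(\ord F)$. Thus $t_F>1$ means that $\ord F$ is not a power of $p$, and in characteristic zero this holds for every $F\in\Gamma$.

We will see that for every $A\in\Gamma$ with $t_A>1$ there is a unique $\beta_A\in\B$ such that $\beta_A\circ A=a_A\beta_A^{\ord A}$. We call it the {\it B\"ottcher function} of $A$ (in \cite{fe}, this name is used for the inverse series, normalized differently), and we set
$$\Z_A=\{F\in\Gamma\mid \beta_A\circ F=a_F\beta_A^{\ord F}\}.$$
Our main result is the following.

\begin{theorem}\label{main}
Let $A\in\Gamma$ be a series whose order is not a power of $p$. Then:
\begin{enumerate}
\item $\Z_A$ is a right amenable semigroup containing $A$.
\item Every right reversible subsemigroup of $\Gamma$ containing $A$ lies in $\Z_A$.
\item A subsemigroup of $\Gamma$ containing $A$ is right amenable if and only if it is right reversible.
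\end{enumerate}
\end{theorem}

The shape of $\Z_A$ depends on the ramification of $A$. We call a series of order $n$ {\it tame} if all its exponents are divisible by $q(n)$, that is, if it is an $n$th power in $k[[z]]$. Otherwise we call it {\it wild}. Series of order prime to $p$ are tame.

\begin{theorem}\label{str}
Let $A\in\Gamma$ be a series whose order is not a power of $p$.
\begin{enumerate}
\item If $A$ is tame, then $\beta_A\in k_1[[z]]$ and $\Z_A=\beta_A^{-1}\circ\Z\circ\beta_A$.
\item If $A$ is wild, then $\beta_A\notin k[[z]]$, and the numbers $t_F$, $F\in\Z_A$, are powers of a single integer. Moreover, there exist a nilpotent pro-$p$ group $\Lambda\subset k_1[[z]]$ and an integer $N$ such that the elements of $\Z_A$ of any given order form at most $N$ orbits $\Lambda\circ F$.
\end{enumerate}
\end{theorem}

In particular, a single element of order prime to $p$ forces a right reversible semigroup to be conjugate to a subsemigroup of $\Z$. In characteristic zero, this is the theorem of \cite{fe}, and the new part of Theorem \ref{main} is (3). In positive characteristic, the condition on the order cannot be dropped. For orders that are powers of $p$, a B\"ottcher function need not exist, there need not be a largest right amenable semigroup containing $A$, and right reversibility does not imply right amenability (see Section \ref{sex}).

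The proof in \cite{fe} uses the commutativity of the Galois group of $k((z))$ over $k((F))$. In its place, we use the {\it Herbrand function} of a series $f=\sum b_\gamma z^\gamma\in\OO$ of order $\nu>0$, defined by
\begin{equation}\label{her}
\ph_f(u)=\frac1\nu\min_{b_\gamma\neq0}\bigl(\gamma-\nu+q(\gamma)u\bigr),\qquad u>0.
\end{equation}
For separable $f\in zk[[z]]$, this is a normalization of the classical Herbrand function of the extension $k((z))/k((f))$ (see \cite{ser}, \cite{lub}). The key step is the following statement, in which nothing is assumed about the orders.

\begin{theorem}\label{com}
If $S$ is a right reversible subsemigroup of $\Gamma$, then $\ph_F\circ\ph_G=\ph_G\circ\ph_F$ for all $F,G\in S$.
\end{theorem}

We give two applications of these methods. The first concerns polynomials. Using results of Jiang and Zieve \cite{jz}, Bell, Huang, Peng, and Tucker \cite{bhpt} proved that a finitely generated semigroup of polynomials, all of degree prime to the characteristic, has polynomially bounded growth or contains a free subsemigroup of rank two. Freeness criteria in terms of leading coefficients, valid over any field, were found by Hindes \cite{h1}, \cite{h2}. For polynomials of degree at least two, we can weaken the hypothesis of \cite{bhpt} as follows.

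\begin{theorem}\label{tits}
Let $S$ be a finitely generated semigroup of polynomials of degree at least two over $k$, and assume that $S$ contains an element whose degree is not a power of $p$. Then $S$ has polynomially bounded growth or contains a free subsemigroup of rank two.
\end{theorem}

The second application concerns decompositions $A=A_1\circ\dots\circ A_r$ with $A_i\in\Gamma$. Two of them are equivalent if one is obtained from the other by inserting $\mu_i\circ\mu_i^{-1}$, $\mu_i\in k_1[[z]]$, between adjacent factors. Let us say that $A$ has {\it standard decompositions} if passing to the orders of the factors gives a bijection between the equivalence classes and the ordered factorizations of $\ord A$. By Theorem 1.1 of \cite{fe}, this always holds in characteristic zero. We determine the orders for which it holds in general.

\begin{theorem}\label{dec}
Assume that $p>1$. Every tame $A\in\Gamma$ has standard decompositions. All series of order $n\geq2$ have standard decompositions if and only if $p\nmid n$ or $n=p$. If $A$ is wild and $t_A>1$, then no sufficiently high iterate of $A$ has standard decompositions.
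\end{theorem}

The plan of the paper is as follows. In the second section, we study Herbrand functions and prove Theorem \ref{com}. In the third section, we construct $\beta_A$ and show that it is shared by all elements of a right reversible semigroup. The fourth section treats $\Z_A$ for wild $A$ and completes the proof of Theorem \ref{str}. In the fifth section, we complete the proof of Theorem \ref{main}, and in the sixth we prove Theorems \ref{tits} and \ref{dec}. The last section contains the examples for orders that are powers of $p$.

\section{Herbrand functions}

\subsection{Lemmata about series with fractional exponents}
The ring $\OO$ is a complete domain, and the map $f\mapsto f^p$ is a bijection of $\OO$. Let $\OO_+$ be the set of its non-zero elements of positive order. It is a semigroup under composition. Since $\ord(f\circ g)=\ord f\cdot\ord g$, this semigroup is right cancellative.

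Let $\Omega$ be the completion of an algebraic closure of $k((z))$, with valuation $v$ extending $\ord$. Its value group is $\mathbb Q$, its residue field is $k$, and it contains $\OO$. Set $\mathfrak m=\{x\in\Omega\mid 0<v(x)<\infty\}$. An element of $\OO_+$ is both a point of $\mathfrak m$ and a map $\mathfrak m\to\mathfrak m$. For $x,y\in\mathfrak m$ with $v(x)=v(y)$, we set
$$d(x,y)=\frac{v(y/x-1)}{v(x)}\in[0,\infty].$$
This function is symmetric, and $d(x,w)\geq\min(d(x,y),d(y,w))$.

Let $f\in\OO_+$ have order $\nu$. On a bounded interval, only finitely many exponents matter in \eqref{her}. Hence $\ph_f$ is a concave, strictly increasing, piecewise linear function with rational coefficients, and $\ph_f(u)=u/t(\nu)$ near zero. We call an exponent {\it active} at $u$ if it attains the minimum in \eqref{her}. Distinct active exponents have distinct $q(\gamma)$. If there are at least two of them, we call $u$ a {\it break} of $f$. The number
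$$m_f(u)=\ph_f'(u-)/\ph_f'(u+)$$
is a power of $p$, and it exceeds one exactly at the breaks.

\begin{lemma}\label{tay}
Let $f=\sum b_\gamma z^\gamma\in\OO_+$ have order $\nu$, and let $x$ and $y=x(1+\eta)$ be points of $\mathfrak m$ with $v(\eta)=uv(x)$, $0<u<\infty$. Then
\begin{equation}\label{exp}
\frac{f(y)}{f(x)}-1=\sum_{\gamma\ \mathrm{active\ at}\ u}\frac{b_\gamma}{b_\nu}\,t(\gamma)\,x^{\gamma-\nu}\eta^{q(\gamma)}+R,
\end{equation}
where each term of the sum has valuation $\nu\ph_f(u)v(x)$, and $v(R)$ is larger. Furthermore:
\begin{enumerate}
\item[(a)] $d(f(x),f(y))\geq\ph_f(d(x,y))$, with equality if $d(x,y)$ is not a break of $f$.
\item[(b)] If $f(y_1)=\dots=f(y_r)$ and $d(y_i,y_j)=u$ for all $i\neq j$, then $r\leq m_f(u)$.
\item[(c)] For every $g\in\OO_+$, we have $\ph_{f\circ g}=\ph_f\circ\ph_g$, and hence
\begin{equation}\label{chain}
m_{f\circ g}(u)=m_f(\ph_g(u))\,m_g(u).
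\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(1+\eta)^\gamma=(1+\eta^{q(\gamma)})^{t(\gamma)}$ and $t(\gamma)\neq0$ in $k$, the term $b_\gamma z^\gamma$ contributes to $f(y)-f(x)$ the quantity $b_\gamma t(\gamma)x^\gamma\eta^{q(\gamma)}$ plus terms of larger valuation. This gives \eqref{exp} and (a).

For (b), we may assume that $r\geq2$. Write $y_j=y_1(1+\eta_j)$. The residues $\xi_j\in k$ of $\eta_j/\eta_2$ are distinct. By \eqref{exp}, they satisfy an equation $\sum c_\gamma\xi^{q(\gamma)}=0$, where $\gamma$ runs over the active exponents and $c_\gamma\in k^*$. If $q$ is the least of the numbers $q(\gamma)$, this is a polynomial equation of degree $m_f(u)$ in $\xi^q$. Since $\xi\mapsto\xi^q$ is injective, (b) follows.

Finally, (a) gives $\ph_{f\circ g}(u)=\ph_f(\ph_g(u))$ for all rational $u$ outside a discrete set, and (c) follows by continuity.
\end{proof}

Notice that $\ph_f$ is the identity if $f\in k_1[[z]]$ or $f=z^p$. For series with integer exponents, more can be said.

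\begin{lemma}\label{int}
Let $F\in zk[[z]]$ be a series of order $n$. Then:
\begin{enumerate}
\item[(a)] $F$ has finitely many breaks, and it has none if and only if it is tame. The function $\ph_F$ is a homeomorphism of $(0,\infty)$ with $\ph_F(u)\leq u/t_F$, and its slopes belong to $p^{\mathbb Z}/t_F$.
\item[(b)] If $u$ is a break of $F$, then $(m_F(u)-1)u$ is an integer. In particular, the denominator of $u$ is prime to $p$.
\item[(c)] If $F$ has no breaks in $(0,c)$, then $\ord\bigl(F/(a_Fz^n)-1\bigr)\geq q(n)\min(1,c/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An active exponent $\gamma$ satisfies $1\leq q(\gamma)\leq q(n)$, and it is the least exponent with this value of $q(\gamma)$. Moreover, $n$ is active everywhere if and only if $q(\gamma)\geq q(n)$ for all exponents $\gamma$. This gives (a).

Let $\gamma$ and $\gamma'$ be the exponents active just to the left and just to the right of a break $u$. Then $(q(\gamma)-q(\gamma'))u=\gamma'-\gamma$, and $q(\gamma')$ divides both $\gamma$ and $\gamma'$. Dividing by $q(\gamma')$, we obtain (b).

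For (c), let $\gamma>n$ be an exponent of $F$. If $q(\gamma)\geq q(n)$, then $\gamma-n\geq q(n)$. Otherwise, since $n$ is active at $c$, we have $\gamma-n\geq(q(n)-q(\gamma))c\geq q(n)c/2$.
\end{proof}

\subsection{Herbrand functions and right reversibility}
The proof of Theorem \ref{com} plays the dynamics of a commutator against Lemma \ref{int}(b). The study of piecewise linear commutators near the ends of their supports is familiar from the work of Brin and Squier \cite{bs}.

\begin{proof}[Proof of Theorem \ref{com}]
If $p=1$, all Herbrand functions are linear, so we assume that $p>1$. Set
$$m(u)=\sup_{F\in S}m_F(u)\in[1,\infty].$$
By Lemma \ref{int}(b), $m(u)=1$ if $u$ is a rational number with denominator divisible by $p$. We claim that
\begin{equation}\label{inv}
m(u)=m_F(u)\,m(\ph_F(u)),\qquad F\in S.
\end{equation}
The inequality $\geq$ follows from \eqref{chain} applied to $X\circ F$, $X\in S$. Conversely, for any $G\in S$ there are $X,Y\in S$ with $X\circ F=Y\circ G$, and then
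$$m_G(u)\leq m_{Y\circ G}(u)=m_F(u)\,m_X(\ph_F(u))\leq m_F(u)\,m(\ph_F(u)).$$
For $g$ in the group generated by the homeomorphisms $\ph_F$, $F\in S$, set $m_g(u)=g'(u-)/g'(u+)$. By the chain rule, \eqref{inv} extends to
\begin{equation}\label{inv2}
m(u)=m_g(u)\,m(g(u)).
\end{equation}

Suppose that some commutator $g$ of two functions $\ph_F$, $\ph_G$ is not the identity. By Lemma \ref{int}(a), $g$ consists of finitely many linear pieces with rational coefficients, and its slopes lie in $p^{\mathbb Z}$. It is the identity near zero, and it has slope one near infinity. Let $I=(\alpha,\omega)$, $0<\alpha<\omega\leq\infty$, be a component of the set where $g(u)\neq u$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that $g(u)>u$ on $I$. Then $g(u)=\alpha+\lambda(u-\alpha)$ just to the right of $\alpha$, where $\lambda>1$ is a power of $p$. In particular, $\alpha$ is rational. Since $g'(\omega-)\leq1$, we have
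\begin{equation}\label{big}
\prod_{u\in I}m_g(u)=\frac{\lambda}{g'(\omega-)}>1.
\end{equation}

On the other hand, let $u_l=g^{\circ l}(u_0)$, $l\in\mathbb Z$, be the orbit of a rational point $u_0\in I$. There is a rational $c\neq0$ such that $u_{-L}=\alpha+c\lambda^{-L}$ for all large $L$. Thus, for large $L$, the denominator of $u_{-L}$ is divisible by $p$, and \eqref{inv2} gives
$$1=m(u_{-L})=m(u_L)\prod_{l=-L}^{L-1}m_g(u_l).$$
As $m(u_L)\geq1$, the product of the numbers $m_g(u)$ over the orbit is at most one. The points of $I$ with $m_g(u)\neq1$ lie in finitely many such orbits, and this contradicts \eqref{big}.
\end{proof}

\begin{corollary}\label{unif}
Let $S\subseteq\Gamma$ be a right reversible semigroup, and $A\in S$ a series with $t_A>1$. If $A$ has no breaks in $(0,c)$, then the same is true for every $F\in S$.
\end{corollary}

\begin{proof}
Let $u<c$. The points $\ph_A^{\circ l}(u)$ decrease to zero, so $m_{A^{\circ l}}(u)=1$ by \eqref{chain}. By Theorem \ref{com},
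$$m_F(u)\leq m_{A^{\circ l}\circ F}(u)=m_{F\circ A^{\circ l}}(u)=m_F(\ph_A^{\circ l}(u)),$$
and the last number equals one for large $l$.
\end{proof}

\section{B\"ottcher functions}

We carry out the usual construction of a B\"ottcher function by successive extraction of roots (see e.g.\ \cite{rug}), but in the ring $\OO$. An element $w\in\OO$ with constant term one has a unique $n$th root with constant term one, and
\begin{equation}\label{root}
\ord(w^{1/n}-1)=\frac{\ord(w-1)}{q(n)}.
\end{equation}
Therefore, for $F\in\Gamma$ of order $n$, we can define a map $T_F\colon\B\to\B$ by
$$\beta\circ F=a_F\,(T_F\beta)^n.$$
Clearly, $T_{F\circ G}=T_GT_F$. Since $(T_F\beta'/T_F\beta)^n=(\beta'/\beta)\circ F$, equality \eqref{root} gives
\begin{equation}\label{con}
d(T_F\beta,T_F\beta')=t_F\,d(\beta,\beta').
\end{equation}
The space $\B$ is complete. Hence, if $t_A>1$, the map $T_A$ has a unique fixed point $\beta_A=\lim T_A^lz$. The set $\Z_A$ consists of those $F$ for which $T_F$ fixes $\beta_A$, so it is a semigroup containing $A$.

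\begin{proposition}\label{share}
Let $S\subseteq\Gamma$ be a right reversible semigroup, and $A\in S$ a series with $t_A>1$. Then $S\subseteq\Z_A$.
\end{proposition}

\begin{proof}
Choose $c>0$ such that $A$ has no breaks in $(0,c)$. By Corollary \ref{unif}, Lemma \ref{int}(c), and \eqref{root}, we have $d(T_Xz,z)\geq\min(1,c/2)$ for every $X\in S$. Hence there is $\delta>0$ such that
$$d(T_Xz,\beta_A)\geq\delta\qquad\text{for all }X\in S.$$
Given $B\in S$ and $l\geq1$, choose $X,Y\in S$ with $X\circ A^{\circ l}=Y\circ A^{\circ l}\circ B$, and set
$$w=T_A^lT_Xz=T_BT_A^lT_Yz.$$
By \eqref{con}, both $d(w,\beta_A)$ and $d(w,T_B\beta_A)$ are at least $t_A^l\delta$. Since $l$ is arbitrary, $T_B\beta_A=\beta_A$.
\end{proof}

\begin{proposition}\label{tame}
Let $A\in\Gamma$ and $t_A>1$. Then $\beta_A\in k[[z]]$ if and only if $A$ is tame, and in this case $\Z_A=\beta_A^{-1}\circ\Z\circ\beta_A$.
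\end{proposition}

\begin{proof}
Let $n=\ord A$. If $A$ is tame and $\beta\in\B\cap k[[z]]$, then $\beta\circ A\in k[[z^{q(n)}]]$, so $T_A\beta\in k[[z]]$. Thus $\beta_A\in k[[z]]$. Conversely, if $\beta_A\in k[[z]]$, then $\beta_A$ is invertible, and the definition of $\Z_A$ reads $\Z_A=\beta_A^{-1}\circ\Z\circ\beta_A$. In particular, $A$ is conjugate to a monomial, so it has no breaks and is tame.
\end{proof}

\section{The semigroup $\Z_A$ for wild $A$}

In this section, $A\in\Gamma$ is a wild series with $t_A>1$, and $\beta=\beta_A$. The series $\beta$ has no inverse under composition, and elements of $\Z_A$ need not be determined by their lowest terms. We measure how far they are from being so determined.

\subsection{Breaks of the B\"ottcher function}
For $F\in\Z_A$, Lemma \ref{tay}(c) gives
\begin{equation}\label{lin}
\ph_\beta\circ\ph_F=\ph_\beta/t_F,\qquad m_\beta(u)=m_F(u)\,m_\beta(\ph_F(u)).
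\end{equation}
Taking $F=A$ in the first equality, we see that $\ph_\beta$ is unbounded, so it is a homeomorphism of $(0,\infty)$. Hence $\ph_F$ is determined by $t_F$. Iterating the second equality, we obtain
$$m_\beta(u)=\prod_{l\geq0}m_A(\ph_A^{\circ l}(u)).$$
Thus $m_\beta$ is bounded, and the breaks of $\beta$ form a non-empty finite union of sequences $u,\ph_A^{-1}(u),\ph_A^{-2}(u),\dots$, each tending to infinity.

Let $D_0$ be the largest value of $\ph_A$ at a break of $A$. By \eqref{lin},
\begin{equation}\label{per}
m_\beta(\ph_A^{-1}(u))=m_\beta(u)\qquad\text{for }u>D_0.
\end{equation}

\begin{lemma}\label{dep}
Let $F\in\Z_A$. Then:
\begin{enumerate}
\item[(a)] There are $e\geq1$ and $e'\geq0$ with $t_F^e=t_A^{e'}$, and hence $\ph_F^{\circ e}=\ph_A^{\circ e'}$.
\item[(b)] $F$ has no breaks greater than $\ph_F^{-1}(D_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the image under $\ph_\beta$ of the set of breaks of $\beta$. By \eqref{lin}, $t_FE\subseteq E$. By \eqref{per}, for $w>\ph_\beta(D_0)$ the conditions $w\in E$ and $t_Aw\in E$ are equivalent. Fix $w\in E$ with $w>\ph_\beta(D_0)$. For each $i\geq0$, there is $j\geq0$ such that $wt_F^it_A^{-j}$ lies in $[w,t_Aw)$, and this number belongs to $E$. The set $E\cap[w,t_Aw)$ is finite, so two of these numbers coincide. This proves (a).

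For $u>D_0$, it follows from \eqref{lin}, (a), and \eqref{per} that
\begin{equation}\label{sq}
m_\beta(u)\leq m_\beta(\ph_F^{-1}(u))\leq\dots\leq m_\beta(\ph_F^{-e}(u))=m_\beta(\ph_A^{-e'}(u))=m_\beta(u).
\end{equation}
Therefore $m_F(\ph_F^{-1}(u))=1$, which is (b).
\end{proof}

\begin{lemma}\label{lead}
There is a finite group $U\subset k^*$ such that $a_G/a_F\in U$ whenever $F,G\in\Z_A$ have the same order.
\end{lemma}

\begin{proof}
Let $n$ be the common order. Since $\ph_F=\ph_G$, the same exponent $\kappa$ is active for $F$ and for $G$ on $(\ph_F^{-1}(D_0),\infty)$. Let $\gamma$ be an exponent of $\beta=\sum b_\gamma z^\gamma$ that is active on an open interval $J\subset(D_0,\infty)$. Take $y=z(1+\eta)$ with $\ph_F(v(\eta))\in J$, and write $\approx$ for equality up to terms of larger valuation. By \eqref{exp},
$$F(y)/F(z)-1\approx\lambda_Fz^{\kappa-n}\eta^{q(\kappa)},$$
where $\lambda_F\in k^*$ depends only on $F$. Applying \eqref{exp} to $\beta$, we get
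$$\frac{\beta(F(y))}{\beta(F(z))}-1\approx b_\gamma t(\gamma)(a_Fz^n)^{\gamma-1}\bigl(\lambda_Fz^{\kappa-n}\eta^{q(\kappa)}\bigr)^{q(\gamma)}.$$
The left-hand side equals $(\beta(y)/\beta(z))^n-1$, so it does not change when $F$ is replaced by $G$. Hence
$$(a_G/a_F)^{s(\gamma)}=\lambda_F/\lambda_G,\qquad\text{where }s(\gamma)=(\gamma-1)/q(\gamma).$$

Now fix a break $u>D_0$ of $\beta$, and let $\gamma$ and $\gamma'$ be the exponents active on its two sides. Then $q(\gamma)(s(\gamma)+u)=q(\gamma')(s(\gamma')+u)$ and $q(\gamma)\neq q(\gamma')$. So $s=s(\gamma)-s(\gamma')$ is a non-zero element of $\mathbb Z[1/p]$, independent of $F$ and $G$, and $(a_G/a_F)^s=1$.
\end{proof}

\subsection{Symmetries of the B\"ottcher function}
The next lemma is a form of Hensel's lemma.

\begin{lemma}\label{hen}
Let $F\in\Z_A$, and let $G$ be a series of the same order with $d(F,G)>D_0$. Assume that $G\in\Z_A$. Then there is a unique $\sigma\in k_1[[z]]$ such that
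$$G=F\circ\sigma\qquad\text{and}\qquad d(z,\sigma)>\ph_F^{-1}(D_0).$$
Moreover, $d(z,\sigma)=\ph_F^{-1}(d(F,G))$ and $\beta\circ\sigma=\beta$.
\end{lemma}

\begin{proof}
Uniqueness and the formula for $d(z,\sigma)$ follow from Lemmas \ref{tay}(a) and \ref{dep}(b). Since $a_F=a_G$, we have $\beta\circ F=\beta\circ G$. So $G=F\circ\sigma$ implies that $(\beta\circ\sigma)^{\ord F}=\beta^{\ord F}$, and hence $\beta\circ\sigma=\beta$.

It remains to construct $\sigma$. The last slope of $\ph_F=\ph_G$ is $q/\ord F$, where $q$ is the largest power of $p$ dividing all exponents of $F$, and likewise of $G$. Thus $F_1=F^{1/q}$ and $G_1=G^{1/q}$ lie in $k[[z]]$. We have $\ph_{F_1}=\ph_F$ and $d(F_1,G_1)=d(F,G)$, and it is enough to solve $G_1=F_1\circ\sigma$. Let $n=\ord F_1$, and let $\kappa$ be the least exponent of $F_1$ prime to $p$. For $u>\ph_F^{-1}(D_0)$, it is the only active exponent, and $\ph_F(u)=(\kappa-n+u)/n$.

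Start with $\sigma_0=z$. Suppose that $\sigma_j\in z+z^2k[[z]]$ is given and that the number $r=\ord(G_1/F_1(\sigma_j)-1)$ is finite and greater than $nD_0$. Then $u=\ph_F^{-1}(r/n)=r-\kappa+n$ is an integer greater than $\ph_F^{-1}(D_0)$. By \eqref{exp}, for $\sigma_{j+1}=\sigma_j(1+cz^u)$ we have
$$F_1(\sigma_{j+1})/F_1(\sigma_j)=1+\lambda cz^r+\text{higher terms},$$
with $\lambda\in k^*$ independent of $c$. A suitable choice of $c\in k$ therefore increases $r$. The process terminates or converges, and it yields $\sigma$.
\end{proof}

For $u\geq0$, set
$$\Lambda_u=\{\sigma\in k_1[[z]]\mid\beta\circ\sigma=\beta,\ d(z,\sigma)>u\}.$$
These are closed normal subgroups of $\Lambda_0$. For $u>0$, let $r(u)$ be the order of the quotient of $\{\sigma\in\Lambda_0\mid d(z,\sigma)\geq u\}$ by $\Lambda_u$. This quotient is trivial unless $u$ is an integer, and it embeds in the additive group of $k$. By Lemma \ref{tay}(b), $r(u)\leq m_\beta(u)$. Hence $\Lambda_0$ is a pro-$p$ group, and the subgroups $\Lambda_u$ are open in it.

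\begin{lemma}\label{lift}
There is $D\geq\max(1,D_0)$ with the following property. For every $F\in\Z_A$, there is an isomorphism $\iota_F\colon\Lambda_D\to\Lambda_{\ph_F^{-1}(D)}$ such that
$$\sigma\circ F=F\circ\iota_F(\sigma),\qquad d(z,\iota_F(\sigma))=\ph_F^{-1}(d(z,\sigma)).$$
\end{lemma}

\begin{proof}
If $\sigma\in\Lambda_{D_0}$, then $\sigma\circ F\in\Z_A$ and $d(F,\sigma\circ F)=d(z,\sigma)$. So Lemma \ref{hen} defines a map $\iota_F\colon\Lambda_{D_0}\to\Lambda_0$ satisfying both formulas. By uniqueness, it is a homomorphism. By the second formula, it is continuous and induces injections of the quotients above. In particular,
$$r(u)\leq r(\ph_F^{-1}(u))\qquad\text{for }u>D_0.$$
The function $r$ is bounded, and it equals one outside finitely many orbits of $\ph_A^{-1}$. Hence there is $D\geq\max(1,D_0)$ such that $r(u)=r(\ph_A^{-1}(u))$ for $u>D$. Arguing as in \eqref{sq}, we obtain $r(u)=r(\ph_F^{-1}(u))$ for all $F\in\Z_A$ and $u>D$. Thus the injections of the quotients are bijections for $u>D$. Therefore the compact group $\iota_F(\Lambda_D)$ is dense in $\Lambda_{\ph_F^{-1}(D)}$, and so coincides with it.
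\end{proof}

We use the following theorem of Gl\"ockner and Willis \cite{gw}: {\it if a locally compact group has an open pro-$p$ subgroup and a bicontinuous automorphism all of whose forward orbits converge to the identity, then the group is nilpotent.}

\begin{proposition}\label{wild}
The group $\Lambda=\Lambda_D$ is nilpotent, and $\Lambda\circ F\subseteq\Z_A\cap(F\circ\Lambda)$ for all $F\in\Z_A$. Moreover, there is $N$ such that the elements of $\Z_A$ of any given order form at most $N$ orbits $\Lambda\circ F$.
\end{proposition}

\begin{proof}
The map $\iota_A$ is an isomorphism of $\Lambda$ onto an open subgroup, and the subgroups $\iota_A^l(\Lambda)$ shrink to the identity. As in \cite{reid}, consider the direct limit of the system $\Lambda\to\Lambda\to\cdots$ with all maps equal to $\iota_A$. It is a locally compact group containing $\Lambda$ as an open subgroup, and $\iota_A$ extends to an automorphism of it whose forward orbits converge to the identity. Thus $\Lambda$ is nilpotent. The inclusion follows from Lemma \ref{lift}, since $\ph_F^{-1}(D)\geq D$.

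Let $F,G\in\Z_A$ have the same order. If $d(F,G)>D$, then $G\in F\circ\Lambda_{\ph_F^{-1}(D)}=\Lambda\circ F$ by Lemmas \ref{hen} and \ref{lift}. So it suffices to bound the size of a family $F_1,\dots,F_r\in\Z_A$ of the same order with $d(F_i,F_j)\leq D$ for $i\neq j$. By Lemma \ref{lead}, the $F_i$ have at most $|U|$ different lowest coefficients. Those with a given lowest coefficient have the same image $\beta(F_i)\in\Omega$, and they satisfy $d(F_i,F_j)>0$. By Lemma \ref{tay}(a), each of these numbers $d(F_i,F_j)$ is a break of $\beta$. Applying Lemma \ref{tay}(b) at the successive breaks, we obtain
$$r\leq N=|U|\prod_{u\leq D}m_\beta(u).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
Combine Proposition \ref{tame}, Lemma \ref{dep}(a), and Proposition \ref{wild}.
\end{proof}

\begin{remark}
The group $\Lambda$ can be infinite. Let $A=\bigl(z^p/(1-z^{p-1})\bigr)^t$, where $t>1$ is prime to $p$, and let $\sigma=z/(1+z)$. Then $A\circ\sigma=A$, so $\beta\circ\sigma=\beta$. The only break of $A$ is $1$, whence $D_0=1/t<d(z,\sigma)$. Thus the series $\iota_A^l(\sigma)$ are defined and distinct, and all but finitely many of them lie in $\Lambda$.
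\end{remark}

\section{Right amenability of subsemigroups of $\Gamma$}

Let $S$ be a right reversible semigroup. Write $x\sim y$ if $sx=sy$ for some $s\in S$. Then $\sim$ is a congruence, the quotient $\overline S=S/\!\sim$ is left cancellative, and $S$ is right amenable if and only if $\overline S$ is (\cite{pat}, Propositions 1.24 and 1.25). If $S\subseteq\Gamma$, then $\overline S$ is also right cancellative. By Ore's theorem, it embeds in a group $\mathcal G=\overline S^{\,-1}\overline S$. For every finite set $E\subset\mathcal G$, there is $s\in\overline S$ with $sE\subset\overline S$, because finitely many left ideals of $\overline S$ have a common element.

If $\mathcal G$ is amenable, then $S$ is right amenable. Indeed, after a left translation, right F\o lner sets of $\mathcal G$ lie in $\overline S$. Any cluster point of their normalized counting measures is a right invariant measure on $\overline S$.

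The pigeonhole argument in the next proof is adapted from \cite{amf}.

\begin{lemma}\label{abs}
Let $\mathcal T$ be a subsemigroup of $\Gamma$, and $\Lambda$ a nilpotent subgroup of $k_1[[z]]$ such that $\Lambda\circ F\subseteq\mathcal T\cap(F\circ\Lambda)$ for all $F\in\mathcal T$. Assume that the elements of $\mathcal T$ of each order form at most $N$ orbits $\Lambda\circ F$. Then $\mathcal T$ is right reversible, and every right reversible subsemigroup $S$ of $\mathcal T$ is right amenable.
\end{lemma}

\begin{proof}
For $F,G\in\mathcal T$, set $P=G\circ F$ and $Q=F\circ G$. The series $Q^{\circ(N+1-i)}\circ P^{\circ i}$, $0\leq i\leq N$, have the same order, so two of them lie in one orbit. After right cancellation, we obtain
$$Q^{\circ(N+1-j)}\circ P^{\circ(j-i)}=\sigma\circ Q^{\circ(N+1-i)}$$
for some $i<j$ and $\sigma\in\Lambda$. The left-hand side lies in $\mathcal T\circ F$, and the right-hand side lies in $\mathcal T\circ G$. Thus $\mathcal T$ is right reversible.

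Now let $\mathcal G$ be the group associated with $S$, and let $[W]\in\mathcal G$ be the class of $W\in S$. The order induces a homomorphism $\mathcal G\to\mathbb Q_{>0}$, with kernel $\mathcal G_0$. Set
$$\Lambda_S=\{\sigma\in\Lambda\mid W\circ\sigma\in S\text{ for some }W\in S\},\qquad\theta(\sigma)=[W]^{-1}[W\circ\sigma]\in\mathcal G_0.$$
Replacing $W$ by $X\circ W$, $X\in S$, does not change $\theta(\sigma)$. So, by right reversibility, $\theta$ is well defined. Similarly, for $\sigma,\tau\in\Lambda_S$ we can choose $W\in S$ such that both $W\circ\sigma$ and $W\circ\sigma\circ\tau$ lie in $S$. It follows that $\Lambda_S$ is a group and $\theta$ is a homomorphism.

Given $g_0,\dots,g_N\in\mathcal G_0$, choose $W\in S$ such that $[W]g_i=[W_i]$ for some $W_i\in S$, $0\leq i\leq N$. All $W_i$ have the same order. Hence $W_j\in\Lambda\circ W_i\subseteq W_i\circ\Lambda$ for some $i\neq j$, and $g_i^{-1}g_j=[W_i]^{-1}[W_j]\in\theta(\Lambda_S)$. Thus the nilpotent group $\theta(\Lambda_S)$ has index at most $N$ in $\mathcal G_0$. Since $\mathcal G/\mathcal G_0$ is abelian, $\mathcal G$ is amenable.
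\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Proposition \ref{share}. Lemma \ref{abs} applies to $\mathcal T=\Z_A$. For wild $A$, this is Proposition \ref{wild}. For tame $A$, by Proposition \ref{tame} we can take $N=1$ and
$$\Lambda=\{\beta_A^{-1}\circ cz\circ\beta_A\mid c\in k^*\}.$$
So $\Z_A$ is right reversible, and all its right reversible subsemigroups are right amenable. This gives (1) and, together with (2), it gives (3).
\end{proof}

\section{Polynomial semigroups and decompositions}

\subsection{Polynomial semigroups}
The map $f\mapsto1/f(1/z)$ embeds the semigroup of polynomials of degree at least two in $\Gamma$, and it takes degree to order. We identify polynomials with their images. Distinct polynomials $F$, $G$ of the same degree then satisfy $d(F,G)\leq1\leq D$. Hence, for wild $A$ with $t_A>1$, each orbit $\Lambda\circ F$ contains at most one polynomial, and {\it $\Z_A$ contains at most $N$ polynomials of each degree}.

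\begin{proof}[Proof of Theorem \ref{tits}]
Assume that $S$ has no free subsemigroup of rank two. Then any two distinct elements $F,G\in S$ satisfy a non-trivial relation. After right cancellation, one side of it ends in $F$ and the other in $G$. Thus $S$ is right reversible, and $S\subseteq\Z_A$ for any $A\in S$ with $t_A>1$. The orders of words of length at most $l$ in the generators take polynomially many values. So it is enough to bound the number of elements of $S$ of each order. For wild $A$, this was done above.

For tame $A$, we may assume after conjugation that $S\subseteq\Z$ and $A=z^n$. Let $F=cz^e$ be a generator of $S$, and set $P=F\circ A=cz^{ne}$ and $Q=A\circ F=c^nz^{ne}$. A word of length $l$ in $P$ and $Q$ has order $(ne)^l$ and coefficient
$$c^{\sum_{j=0}^{l-1}(ne)^j}\,\bigl(c^{\,n-1}\bigr)^{\sum_{j\in J}(ne)^j},$$
where $J$ is the set of positions of $Q$, counted from the left starting at zero. Since $P$ and $Q$ do not generate a free semigroup of rank two, $c$ is a root of unity. Therefore the coefficients of all elements of $S$ lie in a finite group.
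\end{proof}

The same bound yields an analogue of Ritt's theorem on commuting polynomials \cite{ritt}.

\begin{corollary}
Assume that $p>1$, and let $f,g\in k[x]$ be commuting polynomials of degree at least two with non-zero derivatives. If $\deg f$ is divisible by $p$ but is not a power of $p$, then $f$ and $g$ have a common iterate.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be the corresponding series. Then $A$ is wild and $t_A>1$, and $B\in\Z_A$ by Proposition \ref{share}. By Lemma \ref{dep}(a), $\ph_B^{\circ e}=\ph_A^{\circ e'}$. The last slope of the Herbrand function of a series with non-zero derivative is the reciprocal of its order. So $P=A^{\circ e'}$ and $Q=B^{\circ e}$ have the same order. Two of the polynomials $P^{\circ i}\circ Q^{\circ(N-i)}$, $0\leq i\leq N$, must coincide, and right cancellation gives $P^{\circ j}=Q^{\circ j}$ for some $j\geq1$.
\end{proof}

\subsection{Decompositions}
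For tame series, we follow the argument of \cite{fe}.

\begin{proof}[Proof of Theorem \ref{dec}]
A tame series of order $n$ has the form $z^n\circ\mu$ with $\mu\in k_1[[z]]$, so it is enough to consider $z^n$. Every factorization of $n$ is realized by monomials. Suppose that $z^n=X\circ Y$ and $\ord Y=e$. By \eqref{chain}, $Y$ has no breaks, so $Y=z^e\circ\rho$ with $\rho\in k_1[[z]]$. Let $\varepsilon$ be a primitive $t(e)$th root of unity, and $\sigma=\rho^{-1}\circ\varepsilon z\circ\rho$. Then $Y\circ\sigma=Y$, so $z^n\circ\sigma=z^n$, and hence $\sigma=\varepsilon z$. Thus the exponents of $Y$ are divisible by $t(e)$ as well as by $q(e)$. Therefore $Y=\mu'\circ z^e$ with $\mu'\in k_1[[z]]$, and $X\circ\mu'=z^{n/e}$. Induction on the number of factors proves the first statement.

Next, let $F=X\circ Y$, where $\ord Y$ is prime to $p$, and let $u$ be a break of $F$. By \eqref{chain}, $u/\ord Y$ is a break of $X$ with $m_X(u/\ord Y)=m_F(u)$. So Lemma \ref{int}(b) shows that
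\begin{equation}\label{div}
\ord Y\ \text{ divides }\ (m_F(u)-1)u.
\end{equation}
If $A$ is wild, $t_A>1$, and $u$ is the least break of $A$, then $m_{A^{\circ l}}(u)=m_A(u)$ for all $l\geq1$. By \eqref{div}, for large $l$ the series $A^{\circ l}$ has no right factor of order $t_A^l$. This proves the third statement.

If $p\nmid n$, all series of order $n$ are tame, and if $n=p$, there is nothing to decompose. Otherwise, let $q=q(n)$ and $A=z^n+z^{n+1}$. The only break of $A$ is $u=1/(q-1)$, and $m_A(u)=q$. If $t(n)>1$, then by \eqref{div} the series $A$ has no right factor of order $t(n)$. If $n=q>p$, then a right factor $Y$ of order $p$ would satisfy $Y'\neq0$, and so it would be wild. Its break would be $u$, with $m_Y(u)=p$. This contradicts Lemma \ref{int}(b), since $(p-1)/(q-1)$ is not an integer.
\end{proof}

\section{Series whose order is a power of $p$}\label{sex}

Assume that $p>1$. The examples below show that no part of Theorem \ref{main} extends to all series whose order is a power of $p$. For semigroups consisting of such series, we claim nothing beyond Theorem \ref{com}.

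\begin{example}
Let $A$ be a wild series whose order $n$ is a power of $p$, for instance $z^p+z^{p+1}$. Then no $\beta\in\OO_+$ satisfies $\beta\circ A=c\beta^n$ with $c\in k^*$. Otherwise $\ph_\beta\circ\ph_A=\ph_\beta$, so $\ph_A$ would be the identity, whereas $A$ has a break.
\end{example}

\begin{example}
The series $z^p$ commutes with every element of $z\mathbb F_p[[z]]$. Hence it lies in the commutative, and therefore right amenable, semigroups $\langle z^p,z^{p+1}\rangle$ and $\langle z^p,z^{p+1}+z^{p+2}\rangle$. Since $\Z_{z^{p+1}}=\Z$, no right reversible semigroup contains both.
\end{example}

\begin{example}
Let $H$ be a subgroup of the Nottingham group $z+z^2\mathbb F_p[[z]]$. The semigroup $\{h\circ z^{p^e}\mid h\in H,\ e\geq1\}$ is isomorphic to $H\times\mathbb N$. It is always right reversible, and it is right amenable if and only if $H$ is amenable as a discrete group. By a theorem of Camina \cite{cam}, every countably based pro-$p$ group embeds in the Nottingham group, so $H$ can be a non-abelian free group. Thus a description of the right amenable semigroups in this case would have to include a description of the amenable subgroups of all these groups.
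\end{example}

\begin{example}
The failure is not caused by inseparability. Additive polynomials over $\mathbb F_{p^2}$ form an Ore domain under addition and composition. Its skew field of fractions $\Delta$ is non-commutative and finite-dimensional over its center. Every non-zero additive polynomial has the form $x^{p^e}\circ f$ with $f'\neq0$, and $e$ extends to a valuation on $\Delta$. Let $S$ be the semigroup of additive polynomials $f$ over $\mathbb F_{p^2}$ with $f'\neq0$ and $\deg f\geq2$. The elements of $\Delta$ of valuation zero are exactly the fractions $f^{-1}g$ with $f,g\in S$. Hence $S$ is right reversible, and the group it generates contains the commutator subgroup of $\Delta^*$. Since $\Delta^*$ contains a non-abelian free group \cite{gon}, so does its commutator subgroup. A right invariant measure on $S$ would give one on the group generated by $S$. Therefore $S$ is not right amenable.
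\end{example}

\begin{thebibliography}{99}

\bibitem{bhpt} J. Bell, K. Huang, W. Peng, T. Tucker, {\it A Tits alternative for endomorphisms of the projective line}, J. Eur. Math. Soc. 26 (2024), 4903--4922.

\bibitem{bs} M. Brin, C. Squier, {\it Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. 79 (1985), 485--498.

\bibitem{cdm} C. Cabrera, P. Dom\'inguez, P. Makienko, {\it On the amenability of semigroups of entire maps and formal power series}, arXiv:2408.05180.

\bibitem{cam} R. Camina, {\it Subgroups of the Nottingham group}, J. Algebra 196 (1997), 101--113.

\bibitem{gw} H. Gl\"ockner, G. Willis, {\it Locally pro-$p$ contraction groups are nilpotent}, J. Reine Angew. Math. 781 (2021), 85--103.

\bibitem{gon} J. Z. Gon\c{c}alves, {\it Free groups in subnormal subgroups and the residual nilpotence of the group of units of group rings}, Canad. Math. Bull. 27 (1984), 365--370.

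\bibitem{h1} W. Hindes, {\it Free semigroups of power series}, arXiv:2609.31582.

\bibitem{h2} W. Hindes, {\it Semigroups of homotheties, monomials, and polynomials under composition}, arXiv:2612.06467.

\bibitem{jz} Z. Jiang, M. Zieve, {\it Functional equations in polynomials}, arXiv:2008.09554.

\bibitem{lub} J. Lubin, {\it Elementary analytic methods in higher ramification theory}, J. Number Theory 133 (2013), 983--999.

\bibitem{fe} F. Pakovich, {\it Functional equations in formal power series}, arXiv preprint, August 2022.

\bibitem{amf} F. Pakovich, {\it Right amenability in semigroups of formal power series}, Groups Geom. Dyn. 20 (2026), no. 1; arXiv:2208.04640.

\bibitem{pat} A. Paterson, {\it Amenability}, Mathematical Surveys and Monographs 29, American Mathematical Society, Providence, RI, 1988.

\bibitem{reid} C. Reid, {\it Endomorphisms of profinite groups}, Groups Geom. Dyn. 8 (2014), 553--564.

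\bibitem{ritt} J. F. Ritt, {\it Permutable rational functions}, Trans. Amer. Math. Soc. 25 (1923), 399--448.

\bibitem{rug} M. Ruggiero, {\it Classification of one-dimensional superattracting germs in positive characteristic}, Ergodic Theory Dynam. Systems 35 (2015), 2242--2268.

\bibitem{ser} J.-P. Serre, {\it Local fields}, Graduate Texts in Mathematics 67, Springer, New York, 1979.

\end{thebibliography}
\end{document}
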